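\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\MU}{\mathcal{MU}}
\newcommand{\SMU}{\mathcal{SMU}}
\newcommand{\CF}{\mathcal{CFMU}}
\newcommand{\CFI}{\mathcal{CFIMU}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\sdp}{sDP}
\DeclareMathOperator{\si}{si}

\begin{document}
\pagestyle{headings}

\title{On the normal forms of singular DP-reduction for minimally unsatisfiable clause-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Singular DP-reduction eliminates a variable which has only one occurrence in one of its signs. Applied exhaustively to a minimally unsatisfiable clause-set $F \in \MU$, it yields a set $\sdp(F)$ of normal forms, possibly exponentially many. Kullmann and Zhao proved that these all have the same number of variables, that there is only one if $F$ is saturated, and that they are isomorphic if all of them are saturated. We strengthen each of the three theorems. For every $F \in \MU$ we determine all reduction sequences, and we give a bijection between $\sdp(F)$ and the locally consistent labellings of a forest on the clauses of $F$. So $|\sdp(F)|$ is computable in polynomial time. We show that $|\sdp(F)| = 1$ holds if and only if, after exhaustive elimination of variables occurring just twice, no clause has two literals of degree one. And we show that any two saturated elements of $\sdp(F)$ are isomorphic, whatever the other elements are. In contrast, deciding whether all elements of $\sdp(F)$ are isomorphic is coNP-hard, even if $F \in \MU$ is promised, and this problem is in coNP if and only if graph isomorphism is.
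\end{abstract}

\section{Introduction}

The class $\MU$ of minimally unsatisfiable clause-sets is usually studied in layers, given by the deficiency $\delta(F)$, the number of clauses minus the number of variables; see \cite{Handbook}. The standard first step in a layer is to remove the singular variables by DP-reduction. This preserves minimal unsatisfiability and the deficiency, but the outcome depends on the choices made. Let $\sdp(F)$ be the set of possible outcomes, the \emph{normal forms} of $F$. Our starting point consists of the three main theorems of Kullmann and Zhao \cite{KZ}:
\begin{itemize}
\item All complete reductions of $F \in \MU$ have the same length, the singularity index $\si(F)$ (Theorem 63 there).
\item A saturated $F$ has exactly one normal form (Theorem 23).
\item If all normal forms of $F$ are saturated, then they are pairwise isomorphic (Theorem 71).
\end{itemize}
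Let $\CF$ be the class of $F \in \MU$ with exactly one normal form (``confluence''), and $\CFI$ the class of those whose normal forms are pairwise isomorphic (``confluence modulo isomorphism''). We address the following questions from \cite[Section 8]{KZ}:
\begin{itemize}
\item Which structure does the set of all reduction sequences have?
\item Which clause-sets belong to $\CF$ and to $\CFI$, and how hard is it to decide this?
\end{itemize}

\subsection{Investigations into singular DP-reduction}

If $F$ has no 1-singular variables (variables occurring once in each sign), then a complete reduction just selects one literal of degree one from every clause having such literals \cite[Lemma 57, Corollary 60]{KZ}. The difficulty of the general case is that 1-singular steps can create new singular variables, while the other steps can destroy singular variables. Reduction by 1-singular steps alone is confluent. Abbasizanjani and Kullmann use this in their classification of minimally unsatisfiable 2-CNFs, where they relate it to the smoothing of graphs \cite[Section 7]{AK}. However, performing all 1-singular steps first can lose normal forms, even up to isomorphism (Example \ref{exp:run3}).

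For $\delta(F) \le 2$ we always have $F \in \CFI$, while this fails for deficiency $3$ \cite[Example 19, Theorem 74]{KZ}. The conjecture of \cite{KZ} on the number of singular variables of hitting clause-sets was proved in \cite{KZ16}. The cost of computing one normal form is considered by Kullmann and Clewer \cite{KC}. Isomorphism of two given elements of $\MU$ is equivalent to graph isomorphism (GI), already for deficiency $1$ \cite{KBX}. We are not aware of an earlier description of $\sdp(F)$ for general $F \in \MU$, or of results on the complexity of the two confluence classes.

\subsection{Overview on results}

Section \ref{sec:sets} provides an exchange property for reduction sequences. In Section \ref{sec:forest} we associate with $F \in \MU$ its singularity forest. The first main result, Theorem \ref{thm:sets}, reads off from this forest all sets of variables which can be eliminated, and Theorem \ref{thm:confl} derives the exact criterion for confluence. The second main result, Theorem \ref{thm:label}, parametrises $\sdp(F)$ without repetitions, so that the normal forms can be counted in polynomial time and listed with polynomial delay. The third main result, Theorem \ref{thm:sat} in Section \ref{sec:sat}, says that every $F \in \MU$ has at most one saturated normal form up to isomorphism. Section \ref{sec:compl} contains the fourth main result, Theorem \ref{thm:hard}, on the complexity of $\CFI$. It implies that, unless $\mathrm{P} = \mathrm{NP}$, no polynomial-time criterion characterises $\CFI$ within $\MU$.

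\subsection{Remarks on the origins of the methods}

Section \ref{sec:sets} adapts arguments of \cite{KZ} to a prescribed set of variables. The idea of moving 1-singular steps to the front is from \cite[Corollary 50]{KZ}, and the renaming in Lemma \ref{lem:pairs} extends the one-step renaming in \cite[Lemma 68]{KZ}. Counting solutions of constraints on a tree is a standard technique \cite{DePe}. The hardness proof uses Barrington's theorem \cite{Bar}. That relabelling the layers of a permutation branching program hides everything except its product is the idea behind Kilian's randomisation \cite{Kil}.

\section{Preliminaries}

Our terminology is that of \cite{KZ}, with a few additions.

\subsection{Clause-sets}

The complement of a literal $x$ is $\ol{x}$, and its variable is $\var(x)$; both notations extend to sets. Variables are the positive literals. A \textbf{clause} is a finite set $C$ of literals which is clash-free ($C \cap \ol{C} = \emptyset$). A \textbf{clause-set} $F$ is a finite set of clauses, with variable-set $\var(F)$ and $n(F) := |\var(F)|$. Let $\occ_F(x) := \set{C \in F : x \in C}$; the size of this set is the \emph{degree} of $x$. We call $x$ \textbf{single} in $F$ if its degree is $1$. An isomorphism of clause-sets is a complement-preserving bijection of their literals which maps the one clause-set onto the other; we write $F \cong G$ if there is one.

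The clause-set $\DP_v(F)$ consists of the clauses of $F$ without variable $v$, together with all $(C \cup D) \sm \set{v,\ol{v}}$ for $C, D \in F$ with $C \cap \ol{D} = \set{v}$. It is logically equivalent to $\exists v\, F$.

\subsection{Minimal unsatisfiability}

We have $F \in \MU$ if $F$ is unsatisfiable and all its proper subsets are satisfiable. Such an $F$ is \textbf{saturated}, written $F \in \SMU$, if it becomes satisfiable whenever a clause $D \in F$ is extended by a literal over $\var(F) \sm \var(D)$.

By an \textbf{autarky} for $F$ we mean a non-empty clash-free set $Q$ of literals over $\var(F)$ such that every clause meeting $\ol{Q}$ also meets $Q$. No $F \in \MU$ has an autarky: the clauses disjoint from $Q$ would form a proper subset not involving $\var(Q)$, and a model of this subset together with $Q$ would satisfy $F$. In particular every literal over $\var(F)$ occurs in $F$. The second part of the next lemma is an instance of covered literal addition \cite{HJB}.

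\begin{lemma}\label{lem:sat}
Consider $G \in \SMU$ and different literals $y, z$ over $\var(G)$.
\begin{enumerate}
\item If $D \in G$ and $z \notin D$, then some assignment satisfies $G \sm \set{D}$ and $z$, and falsifies $D$.
\item If $\occ_G(y) \sse \occ_G(z)$, then $\occ_G(\ol{y}) \sse \occ_G(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every model of $G \sm \set{D}$ falsifies $D$. So for Part 1 any such model will do if $\ol{z} \in D$, and otherwise we take one which satisfies $D \cup \set{z}$. In Part 2 we have $z \ne \ol{y}$, since $y$ occurs. If $\ol{y} \in D$ and $z \notin D$, then take the assignment from Part 1 and switch $y$ to false. Now $D$ is satisfied, and the clauses containing $y$ are satisfied by $z$. So $G$ is satisfiable, a contradiction. \qed
\end{proof}

To \textbf{double} some clauses of $F$ means to take one new variable $q$, and to replace each of these clauses $D$ by $D \cup \set{q}$ and $D \cup \set{\ol{q}}$. Both values of $q$ give back $F$, and so the result is in $\MU$ iff $F$ is.

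\section{Singular sets}\label{sec:sets}

In this section we recall the effect of one reduction step, and we show that the invariance of the reduction length persists when only some variables may be used.

\subsection{Single steps}

\begin{definition}
Consider $F \in \MU$. A variable $v$ is \textbf{singular} for $F$ if $v$ or $\ol{v}$ is single, and \textbf{1-singular} if both are. A tuple of variables is \textbf{singular} (resp.\ \textbf{1-singular}) if each entry is singular (resp.\ 1-singular) after DP-reduction on the preceding entries. A \textbf{singular set} is the set of entries of a singular tuple. The results of the non-extendible singular tuples form the set $\sdp(F)$.
\end{definition}

We use the following two results from \cite[Lemma 9, Corollary 36]{KZ}.

\begin{lemma}[\cite{KZ}]\label{lem:KZ}
Consider $F \in \MU$.
\begin{enumerate}
\item If $\occ_F(x) = \set{C}$, then $F' := \DP_{\var(x)}(F) \in \MU$. The sets $(C \cup D) \sm \set{x,\ol{x}}$ for $D \in \occ_F(\ol{x})$ are clauses, different from each other and from the clauses of $F$ without $\var(x)$.
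\item Singular tuples with the same set $X$ of entries have the same result, which we denote by $\DP_X(F)$.
\end{enumerate}
\end{lemma}

In Part 1 we identify each $D$ with its resolvent, and thereby $F'$ with $F \sm \set{C}$. For $\var(y) \ne \var(x)$ we then have
\begin{equation}\label{eq:step}
\occ_{F'}(y) = \begin{cases}
\occ_F(y) & \text{if } y \notin C,\\
(\occ_F(y) \sm \set{C}) \cup \occ_F(\ol{x}) & \text{if } y \in C.
\end{cases}
\end{equation}
Thus $\var(\DP_X(F)) = \var(F) \sm X$ for singular sets $X$. Also the next lemma is immediate from (\ref{eq:step}); compare \cite[Corollary 25]{KZ}.

\begin{lemma}\label{lem:step}
Consider $F, x, C, F'$ as in Lemma \ref{lem:KZ}.
\begin{enumerate}
\item If $\var(x)$ is 1-singular, then the single literals of $F$ over other variables are single in $F'$.
\item Otherwise the single literals of $F'$ are exactly the single literals of $F$ not in $C$, and each of them stays in its clause.
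\end{enumerate}
\end{lemma}

A step as in Part 2 creates no 1-singular variable. So by induction we get the following relative form of \cite[Lemma 57]{KZ}:

\begin{corollary}\label{cor:no1}
Assume that $W \sse \var(F)$ contains no 1-singular variable of $F \in \MU$. Then the singular tuples within $W$ are exactly the tuples $(\var(z_1),\dots,\var(z_r))$, where the $z_i$ are single literals of $F$ over $W$ lying in pairwise different clauses.
\end{corollary}

\subsection{The exchange property}

\begin{lemma}\label{lem:rank}
For $F \in \MU$ and any set $W$ of variables, all singular tuples within $W$ which cannot be extended within $W$ have the same length $r_W(F)$.
\end{lemma}
\begin{proof}
We use induction on $n(F)$. If $W$ contains no 1-singular variable, then by Corollary \ref{cor:no1} the length is the number of clauses with a single literal over $W$. Otherwise fix a 1-singular $v \in W$. A tuple as in the assertion has a first entry $w$, and its length is $1 + r_W(\DP_w(F))$. Assume $w \ne v$. By Lemma \ref{lem:step}, $w$ is singular for $\DP_v(F)$, and $v$ is singular for $\DP_w(F)$; for the latter note that no clause contains both $v$ and $\ol{v}$. Hence
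\[
r_W(\DP_w(F)) = 1 + r_W(\DP_{\set{v,w}}(F)) = r_W(\DP_v(F)).
\]
So the length is always $1 + r_W(\DP_v(F))$. \qed
\end{proof}

\begin{corollary}\label{cor:exch}
Consider $F \in \MU$ and a singular set $X$.
\begin{enumerate}
\item If $X'$ is a singular set with $|X'| > |X|$, then some $v \in X' \sm X$ is singular for $\DP_X(F)$.
\item A set $X' \supseteq X$ is singular for $F$ iff $X' \sm X$ is singular for $\DP_X(F)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part 1 is Lemma \ref{lem:rank} with $W = X \cup X'$. In Part 2 one direction follows by iterating Part 1, and the other by concatenating tuples. \qed
\end{proof}

So the singular tuples form a \emph{greedoid} \cite{KLS}. A tuple of different variables is singular iff all its initial segments are singular as sets, and thus it suffices to determine the singular sets. The inclusion-maximal singular sets are those of size $\si(F) := r_{\var(F)}(F)$, and $X \mapsto \DP_X(F)$ maps them bijectively onto $\sdp(F)$.

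\section{The singularity forest}\label{sec:forest}

Throughout this section $F \in \MU$ is fixed. We record one exhaustive run of 1-singular steps as a forest, and then show that this one run determines all other reductions.

\subsection{The construction}

\begin{definition}
Fix a 1-singular tuple $(u_1,\dots,u_p)$ with no proper 1-singular extension. Let $U := \set{u_1,\dots,u_p}$ and $F^+ := \DP_U(F)$.
\begin{itemize}
\item The single literals of $F^+$ are the \textbf{exits}, and $S$ is the set of exits. Let $L := U \cup \ol{U} \cup S$.
\item For each $x \in L$ choose any clause $t(x) \in \occ_F(x)$, the \textbf{anchor} of $x$.
\item The \textbf{singularity forest} $T$ has vertex set $F$ and edge set $U$, where $u$ joins $t(u)$ and $t(\ol{u})$. For $Y \sse U$, the \textbf{$Y$-components} are the connected components of the subgraph $(F,Y)$.
\item A component of $T$ is \textbf{active} if it contains the anchor of an exit. Its vertices and edges are then also called active.
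\end{itemize}
\end{definition}

Since $F^+$ has no 1-singular variable, we have $\ol{s} \notin L$ for $s \in S$. The clause-set $F^+$ does not depend on the tuple \cite[Subsection 7.1]{AK}. The graph $T$ depends on the anchors, and everything below holds for every choice of them.

\begin{lemma}\label{lem:merge}
Let $Y \sse U$ be the set of entries of a 1-singular tuple. Then $(F,Y)$ is a forest, and $B \mapsto (\bigcup B) \sm (Y \cup \ol{Y})$ is a bijection from the (vertex sets of the) $Y$-components to $\DP_Y(F)$. So a literal $x$ over $\var(F) \sm Y$ is single in $\DP_Y(F)$ iff $\occ_F(x)$ lies within one $Y$-component.
\end{lemma}
\begin{proof}
We use induction along the tuple. A 1-singular step on $u$ replaces two different clauses by their union without $u, \ol{u}$. These two clauses belong to the components of $t(u)$ and $t(\ol{u})$, which are the components joined by the new edge $u$. \qed
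\end{proof}

In particular $T$ is a forest, and for $x \in L$ the set $\occ_F(x)$ lies within one of its components.

\begin{definition}
For $x \in L$ let $R(x)$ be the edge set of the smallest subtree of $T$ containing $\occ_F(x)$. A set $Y \sse U$ is \textbf{closed} if $R(u) \cup R(\ol{u}) \sse Y$ for all $u \in Y$. The smallest closed superset of $R(x)$ is denoted by $M(x)$.
\end{definition}

Unions and intersections of closed sets are closed, and so is the edge set of every component of $T$. All these data are computable in polynomial time.

\begin{example}\label{exp:run1}
Let $C := \set{a,d,v}$, $D := \set{b,d,\ol{v}}$, and
\[
F := \set{C,D} \cup \big\{ \set{\ol{w},q}, \set{\ol{w},\ol{q}} : w \in \set{a,b,d} \big\} \in \MU .
\]
Here $U = \set{v}$ and $S = \set{a,b,d}$. The only edge of $T$ joins $C$ and $D$. We choose $t(d) := C$. We have $M(d) = \set{v}$, and $M(x) = \emptyset$ for the other $x \in L$.
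\end{example}

\begin{lemma}\label{lem:closed}
Consider $x \in L$ and a closed set $Y$.
\begin{enumerate}
\item $M(x)$ is the edge set of a subtree of $T$ containing $t(x)$, and $\var(x) \notin M(x)$.
\item $Y$, ordered as in $(u_1,\dots,u_p)$, is a 1-singular tuple.
\item The single literals of $\DP_Y(F)$ are exactly the $z \in L$ with $\var(z) \notin Y$ and $M(z) \sse Y$. The clause containing $z$ is given by the $Y$-component of $t(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{lem:merge} yields $R(u_i) \cup R(\ol{u_i}) \sse \set{u_1,\dots,u_{i-1}}$. So the initial segments of $(u_1,\dots,u_p)$ are closed, whence $\var(x) \notin M(x)$ (for exits this is trivial). We obtain $M(x)$ from $R(x)$ by repeatedly adding, for an edge $u$ already present, the subtrees $R(u)$ and $R(\ol{u})$, each of which contains an end of $u$. This shows Part 1.

For $u_i \in Y$ we have $R(u_i) \cup R(\ol{u_i}) \sse Y \cap \set{u_1,\dots,u_{i-1}}$, and so Part 2 follows by induction from Lemma \ref{lem:merge}.

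For Part 3, let $z$ be single in $\DP_Y(F)$. Then $\occ_F(z)$ lies within one $U$-component, and thus $\var(z) \in U$ or $z \in S$; that is, $z \in L$. And for $z \in L$ the set $\occ_F(z)$ lies within one $Y$-component iff $R(z) \sse Y$, which holds iff $M(z) \sse Y$. \qed
\end{proof}

\subsection{Characterising the singular sets}

Picture $x \in L$ as an arc leaving $t(x)$. It leads to $t(\ol{x})$ if $\var(x) \in U$, and out of the forest if $x$ is an exit.

\begin{definition}
A set $A \sse L$ is \textbf{admissible} if it is clash-free, its elements have pairwise different anchors, and $M(x) \sse \var(A)$ holds for all $x \in A$.
\end{definition}

\begin{theorem}\label{thm:sets}
For every $F \in \MU$ we have:
\begin{enumerate}
\item The singular sets are exactly the sets $\var(A)$ for admissible $A$.
\item $\si(F)$ is $|U|$ plus the number of active components.
\item For admissible $A$, the singular set $\var(A)$ is maximal iff it contains all inactive edges and every active vertex is the anchor of an element of $A$.
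\end{enumerate}
\end{theorem}
\begin{proof}
Consider $X \sse \var(F)$, and let $Y$ be the largest closed subset of $X \cap U$. No $v \in X \sm Y$ is 1-singular for $\DP_Y(F)$. For otherwise Lemma \ref{lem:closed} would give $v, \ol{v} \in L$, hence $v \in U$, and $M(v) \cup M(\ol{v}) \sse Y$, so that $Y \cup \set{v}$ would be closed. By Corollary \ref{cor:exch}, $X$ is singular for $F$ iff $X \sm Y$ is singular for $\DP_Y(F)$. By Corollary \ref{cor:no1} and Lemma \ref{lem:closed} this is equivalent to:
\begin{quote}
$(*)$ $X \sm Y = \var(Z)$ for some clash-free $Z \sse L$, such that $M(z) \sse Y$ for all $z \in Z$, and different elements of $Z$ are anchored in different $Y$-components.
\end{quote}

Assume $(*)$. Root each $Y$-component at the anchor of its element of $Z$, or arbitrarily if it has none. For each $u \in Y$ take that literal over $u$ whose anchor is the end of $u$ further from the root. Every non-root is the anchor of exactly one of these literals, and no root is. Since $Y$ is closed, together with $Z$ they form an admissible set $A$ with $\var(A) = X$.

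Conversely assume $X = \var(A)$ for an admissible $A$, and let $Z := \set{z \in A : \var(z) \notin Y}$. Each $M(z)$ is a closed subset of $X$, and thus of $Y$. A $Y$-component with $b$ vertices has $b-1$ edges, and the literals of $A$ over these edges occupy $b-1$ of its vertices as anchors. So at most one element of $Z$ is anchored in it, and $(*)$ holds. This proves Part 1.

By Corollary \ref{cor:no1}, applied to $F^+$, eliminating $U$ and then any one exit for each active component is a complete reduction. This proves Part 2.

For Part 3, a component with $b$ vertices anchors at most $b$ elements of $A$. If it is inactive, then it anchors at most $b-1$, with equality iff all its edges are in $\var(A)$. By Part 2 these bounds add up to $\si(F)$, and so $\var(A)$ is maximal iff all of them are attained. \qed
\end{proof}

\begin{example}\label{exp:run2}
In Example \ref{exp:run1} the maximal singular sets are $\set{v,a}$, $\set{v,b}$, $\set{v,d}$ and $\set{a,b}$. They are not the bases of a matroid, since $v$ in $\set{v,d}$ cannot be exchanged for an element of $\set{a,b}$.
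\end{example}

\subsection{Characterising confluence}

\begin{theorem}\label{thm:confl}
For $F \in \MU$ we have $F \in \CF$ if and only if no clause of $F^+$ contains two single literals of $F^+$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:sets} and the proof of its Part 2, the union of the maximal singular sets is $U \cup \var(S)$. So there is only one of them iff $|U| + |S| = \si(F)$. This means that every active component anchors only one exit, which by Lemma \ref{lem:merge} is the stated condition. \qed
\end{proof}

This contains the inclusion $\SMU \sse \CF$ of \cite{KZ}. Indeed for saturated $F$ also $F^+$ is saturated \cite[Corollary 13]{KZ}, and by Lemma \ref{lem:sat} a clause of $F^+$ with two single literals $y, z$ would have to contain $\ol{y}$.

\begin{corollary}
For inputs $F \in \MU$, membership in $\CF$ is decidable in polynomial time. For arbitrary inputs it is $\mathrm{D}^{\mathrm{P}}$-complete.
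\end{corollary}
\begin{proof}
The criterion of Theorem \ref{thm:confl} can be checked in polynomial time, and $\MU$ is $\mathrm{D}^{\mathrm{P}}$-complete \cite{PW}. Doubling all clauses reduces $\MU$ to $\CF$, since for $F \in \MU$ the result has no singular variable or equals $\set{\set{q},\set{\ol{q}}}$. \qed
\end{proof}

\subsection{Parametrising the normal forms}

The conditions $M(x) \sse \var(A)$ link distant parts of $T$. We now show that for maximal singular sets they can be replaced by conditions on individual edges.

\begin{definition}\label{def:label}
Consider an active vertex $C$ and an exit $s$ anchored in its component. The \textbf{route} $P(C,s) \sse L$ consists of $s$ and, for each edge on the path from $C$ to $t(s)$, the literal over this edge which is anchored at the end visited first.

For a literal $x$ over an active edge, let $S(x)$ be the set of exits $s$ anchored in the component of $t(x)$ such that
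\[
x \notin P(t(x),s) \quad\text{and}\quad \var(x) \notin M(y) \text{ for all } y \in P(t(x),s).
\]
A \textbf{labelling} $\lambda$ assigns to each active vertex an exit anchored in its component, such that for every active edge $u$ we have
\begin{equation}\label{eq:edge}
\lambda(t(u)) = \lambda(t(\ol{u})) \quad\text{or}\quad \big(\lambda(t(u)),\lambda(t(\ol{u}))\big) \in S(u) \times S(\ol{u}).
\end{equation}
An active edge is \textbf{cut} if its ends have different labels. The set $X_\lambda$ consists of the edges of $T$ which are not cut and the variables of the exits used as labels.
\end{definition}

The condition $x \notin P(t(x),s)$ just says that $t(s)$ and $t(x)$ lie on the same side of the edge $\var(x)$.

\begin{theorem}\label{thm:label}
For every $F \in \MU$, the map $\lambda \mapsto \DP_{X_\lambda}(F)$ is a bijection from the set of labellings onto $\sdp(F)$.
\end{theorem}
\begin{proof}
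We show that $\lambda \mapsto X_\lambda$ is a bijection onto the maximal singular sets.

Consider a labelling $\lambda$ and an active vertex $C$ with label $s$. If $C \ne t(s)$, then the first literal $x$ of $P(C,s)$ fulfils $s \notin S(x)$, and so by (\ref{eq:edge}) the next vertex towards $t(s)$ has label $s$ too. Hence every non-empty set $\lambda^{-1}(s)$ spans a subtree containing $t(s)$. These subtrees are the components which remain of the active part after deleting the cut edges, and each contains the anchor of exactly one label in use. So $X_\lambda$ determines $\lambda$.

Let $A$ consist of the literals of all routes $P(C,\lambda(C))$, together with the literals which orient each inactive component towards some root. Then $A$ orients each subtree $\lambda^{-1}(s)$ towards $t(s)$ and leaves it by $s$. So $A$ is clash-free, its anchors are different and include all active vertices, and $\var(A) = X_\lambda$. By Theorem \ref{thm:sets}, $X_\lambda$ is a maximal singular set once we know that no $M(y)$ for $y \in A$ contains a cut edge.

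Assume that $M(y)$ contains a cut edge. Then $t(y)$ is active; let $s := \lambda(t(y))$. By Lemma \ref{lem:closed}, Part 1, there is a path of uncut edges within $M(y)$ from $t(y)$ to some $t(x)$, where $\var(x) \in M(y)$ is cut. So $\lambda(t(x)) = s$. This path avoids $\var(y)$, and $y$ is the first literal of $P(t(y),s)$, whence $y \in P(t(x),s)$. Thus $s \notin S(x)$, contradicting (\ref{eq:edge}).

It remains to show surjectivity. Let $X = \var(A)$ be a maximal singular set, with $A$ admissible. Every active vertex anchors exactly one element of $A$. Starting at an active vertex $C$, follow these arcs. As $A$ is clash-free, the walk never returns along the edge just used. So it is a path in $T$, and it ends with an exit $\lambda(C) \in A$, where $P(C,\lambda(C)) \sse A$. The image of $\lambda$ is $A \cap S$. Consider an active edge $u$. If $u \in X$, then its ends get the same label. If $u \notin X$, then for $x \in \set{u,\ol{u}}$ we have $x \notin A$, and $u \notin M(y)$ for all $y \in A$; so $\lambda(t(x)) \in S(x)$. The two labels are then anchored on different sides of $u$, and thus differ. Hence $\lambda$ is a labelling with $X_\lambda = X$. \qed
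\end{proof}

\begin{corollary}\label{cor:count}
For $F \in \MU$ the number $|\sdp(F)|$ is computable in polynomial time. Given also an index $j$ in binary, the $j$-th element of $\sdp(F)$, in a fixed order, is computable in polynomial time.
\end{corollary}
\begin{proof}
Root every active component. The number of ways to label the subtree below $C$, such that $C$ has label $s$, is
\[
N(C,s) = \prod_{D \text{ child of } C}\ \sum_{s'} N(D,s'),
\]
where $s'$ runs through the labels compatible with $s$ under (\ref{eq:edge}). Then $|\sdp(F)|$ is the product of the sums $\sum_s N(C,s)$ over the roots $C$. All numbers have polynomially many bits. The same recursion counts the labellings with some labels prescribed, and so the $j$-th labelling in lexicographic order can be found vertex by vertex. \qed
\end{proof}

\begin{example}\label{exp:run3}
In Example \ref{exp:run1} we have $S(v) = \set{a}$ and $S(\ol{v}) = \set{b}$. The three constant labellings yield the normal forms of $F^+$. They are isomorphic to $\set{\set{b,d},\set{\ol{b}},\set{\ol{d}}}$ with all clauses doubled, which by Lemma \ref{lem:sat} is not saturated. The fourth labelling cuts $v$, and yields $\set{\set{d,v},\set{d,\ol{v}},\set{\ol{d}}}$ with all clauses doubled. Here any two clauses clash, and so this normal form is saturated \cite[Lemma 2]{KZ}. Thus $F^+ \in \CFI$, but $F \notin \CFI$.
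\end{example}

\section{Uniqueness of saturated normal forms}\label{sec:sat}

As the last example shows, saturated and non-saturated normal forms can occur together. In this section we prove that the saturated ones always have a common isomorphism type. First we show that they use nearly all exits.

\begin{lemma}\label{lem:miss}
Consider $F \in \MU$ and a singular set $X$ such that $G := \DP_X(F)$ is saturated. Then each component of $T$ anchors at most one exit $s$ with $\var(s) \notin X$.
\end{lemma}
\begin{proof}
Assume that $s, s'$ are two such exits. They lie in a common clause $K \in F^+$. We claim $\occ_G(\ol{s}) \sse \occ_G(s')$.

For a clause-set $H$ let $H^- := H \sm \occ_H(\ol{s})$. If the claim fails, then by Lemma \ref{lem:sat}, Part 1, there is a model of $G^-$ in which $s$ and $s'$ are true. For $v \ne \var(s)$, a resolvent on $v$ avoids $\ol{s}$ iff both parent clauses do, whence $\DP_v(H)^- = \DP_v(H^-)$. So $G^-$ is equivalent to $\exists X\, F^-$, and $(F^+)^-$ is equivalent to $\exists U\, F^-$. Therefore $F^-$, and then also $(F^+)^-$, has a model in which $s$ and $s'$ are true. Switch $s$ to false. This satisfies the clauses of $F^+$ containing $\ol{s}$. The only clause containing $s$ is $K$, which is satisfied by $s'$. So $F^+$ is satisfiable, a contradiction.

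By symmetry also $\occ_G(\ol{s'}) \sse \occ_G(s)$. Thus $\set{s,s'}$ is an autarky for $G \in \MU$, which is impossible. \qed
\end{proof}

Next we handle the case to which the general situation will be reduced.

\begin{lemma}\label{lem:pairs}
Consider $F \in \MU$ without 1-singular variables, having exactly $2k$ single literals $x_1,y_1,\dots,x_k,y_k$, where $x_i, y_i \in C_i$ for different clauses $C_1,\dots,C_k$. Obtain $G$ by eliminating all $\var(x_i)$, and $G'$ by eliminating all $\var(y_i)$. If $G$ and $G'$ are saturated, then $G \cong G'$.
\end{lemma}
\begin{proof}
Form a digraph on $F$, with \emph{$x$-arcs} from $C_i$ to the clauses containing $\ol{x_i}$, and \emph{$y$-arcs} from $C_i$ to the clauses containing $\ol{y_i}$. It is acyclic: a simple cycle would select for each $C_i$ on it a literal $w_i \in \set{x_i,y_i}$ whose complement is in the next clause, and these complements would form an autarky. So we can number the $C_i$ such that the arcs between them increase the index.

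As in (\ref{eq:step}), we identify the clauses of $G$, and also those of $G'$, with the elements of $I := F \sm \set{C_1,\dots,C_k}$. For $E \in F$ let $\rho(E)$ be the set of elements of $I$ reachable from $E$ by zero or more $x$-arcs. Eliminate the $\var(x_i)$ in increasing order. Since $\ol{x_i}$ is in none of $C_1,\dots,C_{i-1}$, its occurrences are unchanged before step $i$. So this step replaces an occurrence in $C_i$ by occurrences in all $x$-successors of $C_i$. For every literal $z$ over $\var(G)$ we obtain
\begin{equation}\label{eq:flow}
\occ_G(z) = \bigcup_{E \in \occ_F(z)} \rho(E), \qquad\text{and in particular}\quad \occ_G(y_i) = \rho(C_i).
\end{equation}

For any literal $z$ let $J(z)$ be the set of elements of $I$ reachable from $\occ_F(z)$ by zero or more arcs of either kind. We claim, for literals $z$ over $\var(G)$, that
\begin{equation}\label{eq:J}
\occ_G(z) = J(z) \ \text{ if } z \notin \set{y_1,\dots,y_k}, \qquad \occ_G(y_j) = J(\ol{x_j}).
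\end{equation}
The inclusions ``$\sse$'' follow from (\ref{eq:flow}). For the converse fix $z$, and call $E \in F$ \emph{good} if $\rho(E) \sse \occ_G(z)$. The $x$-successors of good clauses are good. If $C_i$ is good and $z \ne y_i$, then $\occ_G(y_i) \sse \occ_G(z)$, and so $\occ_G(\ol{y_i}) \sse \occ_G(z)$ by Lemma \ref{lem:sat}. By (\ref{eq:flow}) the $y$-successors of $C_i$ are then good as well. If $z$ is none of the $y_j$, then we conclude that everything reachable from the good clauses $\occ_F(z)$ is good. If $z = y_j$, then we start instead from the good clauses $\occ_F(\ol{x_j})$, from which $C_j$ is not reachable. Since good elements of $I$ belong to $\occ_G(z)$, this proves (\ref{eq:J}).

Symmetrically we have $\occ_{G'}(x_j) = J(\ol{y_j})$, and $\occ_{G'}(z) = J(z)$ for all other literals $z$ over $\var(G')$. So the map with $y_j \mapsto \ol{x_j}$ and $\ol{y_j} \mapsto x_j$, fixing all other literals, preserves the sets of occurrences in $I$. Thus it is an isomorphism from $G$ to $G'$. \qed
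\end{proof}

\begin{theorem}\label{thm:sat}
For every $F \in \MU$, any two saturated elements of $\sdp(F)$ are isomorphic.
\end{theorem}
\begin{proof}
We use induction on $n(F)$. Let the two normal forms be given by the maximal singular sets $X = \var(A)$ and $X' = \var(A')$, with $A, A'$ admissible. If some $v \in X \cap X'$ is singular for $F$, then by Corollary \ref{cor:exch} both are normal forms of $\DP_v(F)$, and we are done. So assume that there is no such $v$. With Lemma \ref{lem:closed} this has two consequences:
\begin{itemize}
\item $X \cap X'$ contains no non-empty closed set, since the first element of such a set is 1-singular for $F$.
\item $A \cap A'$ contains no exit $s$. Otherwise $M(s) \sse X \cap X'$, so $M(s) = \emptyset$, and $s$ would be single in $F$.
\end{itemize}

Consider an active component, with $b$ vertices. By Theorem \ref{thm:sets} it anchors $b$ elements of $A$, and so $A$ contains at least one of its exits. The same holds for $A'$. No exit is shared, and by Lemma \ref{lem:miss} each of $A, A'$ misses at most one exit of the component. So the component has exactly two exits, one in $A$ and the other in $A'$. The remaining $b-1$ elements of $A$, and likewise of $A'$, then use all its edges. The edges of inactive components also lie in $X \cap X'$. Hence the closed set $U$ is contained in $X \cap X'$, and thus is empty. Now $F = F^+$, and Lemma \ref{lem:pairs} applies. \qed
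\end{proof}

Theorem 71 of \cite{KZ} is the special case $\sdp(F) \sse \SMU$.

\begin{example}
In Example \ref{exp:run1} replace the three occurrences of the literal $q$ by $\ol{r}$, for a new variable $r$, and add the clause $\set{r,q}$. Eliminating $r$ or $q$ gives back the old clause-set, up to renaming. There are now eight normal forms, of which exactly two are saturated.
\end{example}

\section{The complexity of confluence modulo isomorphism}\label{sec:compl}

In this section we show that $\CFI$ is hard already without 1-singular variables. The reason is that a reduction step forms unions of clauses, and so it can erase information. We use this to let each step choose between two arbitrary graphs.

\subsection{Switching systems}

\begin{definition}
A \textbf{switching system} consists of a finite set $V$ and graphs $H_i^b$ on $V$, given by their edge sets, for $1 \le i \le k$ and $b \in \set{0,1}$. We require $|V|, k \ge 3$. For $\ve \in \set{0,1}^k$ let $H^\ve := (H_1^{\ve_1},\dots,H_k^{\ve_k})$, viewed as a graph with edge-colours $1,\dots,k$. We write $H^\ve \cong H^{\ve'}$ if one permutation of $V$ maps $H_i^{\ve_i}$ onto $H_i^{\ve'_i}$ for all $i$.
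\end{definition}

\begin{lemma}\label{lem:switch}
From a switching system one can compute in polynomial time some $F \in \MU$ without 1-singular variables, having exactly $2^k$ normal forms $G^\ve$ for $\ve \in \set{0,1}^k$, such that $G^\ve \cong G^{\ve'}$ holds iff $H^\ve \cong H^{\ve'}$.
\end{lemma}
\begin{proof}
Let $m_i := |V|^2 + i$. List the edges of $H_i^b$ as $h_{i,b,1},\dots,h_{i,b,m_i}$, filling up with empty sets. We use the elements of $V$ as variables, together with new variables $z_i$, $x_{i,b}$ and $e_{i,b,j}$. Let $F_0$ consist of the following clauses, for all $a \in V$ and all $i, b$ and $1 \le j \le m_i$:
\begin{align*}
&\set{\ol{a}}, \qquad Z := \set{z_1,\dots,z_k}, \qquad C_i := \set{x_{i,0},x_{i,1}} \cup V,\\
&D_{i,b} := \set{\ol{x_{i,b}},\ol{z_i},e_{i,b,1},\dots,e_{i,b,m_i}}, \qquad
E_{i,b,j} := \set{\ol{x_{i,b}},\ol{e_{i,b,j}}} \cup h_{i,b,j}.
\end{align*}
A model would make all of $V$ false, some $z_i$ true, and for this $i$ some $x_{i,b}$ true. Then all $e_{i,b,j}$ would be false, violating $D_{i,b}$. So $F_0$ is unsatisfiable. It is minimally so, by the following assignments:
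\begin{itemize}
\item With all $x$-variables true and all other variables false, only $Z$ is falsified.
\item After making $z_i$ true and $x_{i,0}, x_{i,1}$ false, only $C_i$ is falsified.
\item From this second assignment, making $a$ true falsifies only $\set{\ol{a}}$. Making instead $x_{i,b}$ true falsifies only $D_{i,b}$, and making both $x_{i,b}$ and $e_{i,b,j}$ true falsifies only $E_{i,b,j}$.
\end{itemize}

Obtain $F \in \MU$ by doubling, with a new variable $q$, all clauses except the $C_i$. The single literals of $F$ are exactly the $x_{i,b}$. By Corollary \ref{cor:no1}, a complete reduction keeps for each $i$ one variable $x_i := x_{i,\ve_i}$ and eliminates the other. The result $G^\ve$ arises by doubling all clauses of the following clause-set $G_0^\ve$. It contains $Z$, the unit-clauses, and $D_{i,b}, E_{i,b,j}$ for $b = \ve_i$. For $b = 1-\ve_i$ it contains
\[
\set{x_i,\ol{z_i},e_{i,b,1},\dots,e_{i,b,m_i}} \cup V \qquad\text{and}\qquad \set{x_i,\ol{e_{i,b,j}}} \cup V \quad (1 \le j \le m_i).
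\]
So the graphs $H_i^{1-\ve_i}$ have disappeared. Up to the names of the $x$- and $e$-variables, $G^\ve$ depends only on $H^\ve$, and thus $H^\ve \cong H^{\ve'}$ implies $G^\ve \cong G^{\ve'}$.

Conversely assume $G^\ve \cong G^{\ve'}$. Since $q$ is the only variable occurring in all clauses, we get an isomorphism $f$ from $G_0^\ve$ to $G_0^{\ve'}$. It preserves unit-clauses, and so it permutes $V$ without changing signs. Outside $V$, the variable $x_i$ is the only one with degree $m_i+1$ in both signs, since the $m_i$ are different, while the $z$- and $e$-variables have positive degree $1$. So $f$ maps $x_i$, up to sign, to its counterpart in $G_0^{\ve'}$. Now consider the clauses having variable $x_i$ and exactly one further variable outside $V$. Their intersections with $V$ are the edges of $H_i^{\ve_i}$, the empty set, and $V$. Since $|V| \ge 3$, it follows that $f$ maps $H_i^{\ve_i}$ onto $H_i^{\ve'_i}$. \qed
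\end{proof}

\subsection{Hardness}

We need Barrington's theorem in the following form; permutations are composed from left to right.

\begin{theorem}[\cite{Bar}]\label{thm:bar}
From a formula $\varphi(\ve_1,\dots,\ve_k)$ of depth $d$, built from negation and binary conjunction and disjunction, one can compute in time polynomial in $k$ and $4^d$ indices $i_1,\dots,i_\ell$ and permutations $\sigma_r^0, \sigma_r^1$ of $\set{1,\dots,5}$, for $1 \le r \le \ell \le 4^d$, such that
\[
\pi(\ve) := \sigma_1^{\ve_{i_1}} \cdots \sigma_\ell^{\ve_{i_\ell}}
\]
is the identity if $\varphi(\ve) = 0$, and is a $5$-cycle if $\varphi(\ve) = 1$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Consider the problem of deciding $F \in \CFI$ for inputs $F \in \MU$.
\begin{enumerate}
\item It is coNP-hard and GI-hard, via polynomial-time many-one reductions which only output elements of $\MU$ without 1-singular variables.
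\item It is in coNP (that is, some language in coNP agrees with $\CFI$ on $\MU$) if and only if GI is in coNP.
\end{enumerate}
\end{theorem}
\begin{proof}
For GI-hardness let $H_1^0, H_1^1$ be two given graphs on the same set of at least three vertices. Let $k = 3$ and let the other graphs be empty, and apply Lemma \ref{lem:switch}.

For coNP-hardness we reduce from unsatisfiability of a CNF $\varphi$ with $k \ge 3$ variables. By adding a positive unit-clause with a new variable we can assume $\varphi(0,\dots,0) = 0$. Write $\varphi$ with logarithmic depth and apply Theorem \ref{thm:bar}, appending identity permutations if necessary so that $\ell \ge 3$. Let $V := \set{1,\dots,\ell} \times \set{1,\dots,5}$, where $\ell+1$ is read as $1$, and let
\[
H_i^b := \big\{ \set{(r,j),(r+1,\sigma_r^b(j))} : i_r = i,\ 1 \le j \le 5 \big\}.
\]
Let $H^*$ have the edges $\set{(r,j),(r+1,j)}$, with colour $i_r$; it has five connected components. Given $\ve$, let $\tau_r$ be the product of the first $r-1$ factors of $\pi(\ve)$. If $\varphi(\ve) = 0$, then $\tau_{\ell+1} = \tau_1$, and so $(r,j) \mapsto (r,\tau_r(j))$ is a colour-preserving isomorphism from $H^*$ to $H^\ve$. If $\varphi(\ve) = 1$, then $H^\ve$ is one cycle of length $5\ell$. Hence
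\begin{equation}\label{eq:hard}
G^\ve \cong G^{(0,\dots,0)} \iff \varphi(\ve) = 0
\end{equation}
holds for the clause-set $F$ from Lemma \ref{lem:switch}. So $F \in \CFI$ iff $\varphi$ is unsatisfiable.

In Part 2 the direction from left to right follows from GI-hardness. For the other direction, $F \notin \CFI$ is witnessed by two non-extendible singular tuples with non-isomorphic results. These results are computable in polynomial time, since every step decreases the number of clauses. Isomorphism of clause-sets reduces to GI, via the incidence graph of literals and clauses, with complementary literals joined and the two kinds of vertices distinguished. So if GI is in coNP, then the non-isomorphism has a short certificate as well. \qed
\end{proof}

By (\ref{eq:hard}) we can also recover the number of models of $\varphi$, which gives a counterpart to Corollary \ref{cor:count}:

\begin{corollary}
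Given $F \in \MU$ and $G \in \sdp(F)$, counting the elements of $\sdp(F)$ isomorphic to $G$ is \#P-hard under Turing reductions.
\end{corollary}

\section{Conclusion and open problems}

The singularity forest describes all singular DP-reductions of a minimally unsatisfiable clause-set. It yields the exact criterion for confluence, efficient access to all normal forms, and the uniqueness of the saturated normal form up to isomorphism. Comparing all normal forms up to isomorphism is nevertheless coNP-hard. The following questions are not settled here:
\begin{enumerate}
\item The clause-sets of Lemma \ref{lem:switch} have unbounded deficiency. Is $\CFI$ decidable in polynomial time for each fixed deficiency $\ge 3$?
\item For fixed deficiency, can one decide in polynomial time whether a saturated normal form exists?
\item Which greedoids arise from the singular tuples of minimally unsatisfiable clause-sets? Theorem \ref{thm:sets} gives a representation, but no system of axioms.
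\end{enumerate}

\end{document}
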